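\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\E}{\mathbb{E}}
\newcommand{\order}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\val}{\mathrm{val}}

\title{A Short Proof of Last-Iterate Convergence in\\ Two-Player Zero-Sum Markov Games with Bandit Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the last-iterate convergence theorems of Cai, Luo, Wei, and Zheng (2023) for uncoupled learning with bandit feedback. Their algorithms and parameters are unchanged. We first treat matrix games, with rate $t^{-1/8}$, and then prove their main result, the rate $t^{-1/(9+\varepsilon)}$ in irreducible Markov games for every $\varepsilon>0$. The original analysis tracks the equilibrium of a regularized game whose payoffs, regularization, and domain all move. We compare the last iterate with a discounted average of the players' own past strategies instead. A single inequality shows both that this average is nearly an equilibrium and that the last iterate is close to it. Convergence of the value estimates then follows from Bellman contraction, with no further regret analysis.
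\end{abstract}

\section{Introduction}
In decentralized multi-agent learning, each agent sees only the state, its own action, and its own loss. One wants the policies actually played, and not just their averages, to approach a Nash equilibrium. Cai, Luo, Wei, and Zheng~\cite{CLWZ23} showed that entropy-regularized \textsc{Exp3-IX} achieves this at a polynomial rate in zero-sum matrix games. Their main result extends the guarantee to irreducible Markov games, by running one copy of the algorithm at each state alongside slowly updated value estimates.

The algorithms take a few lines to state, but their analysis uses about twenty lemmas. Much of that work comes from the choice of comparator, the equilibrium of a regularized game on a truncated simplex. One has to bound how this equilibrium moves when the regularization, the truncation, and the value estimates change. A second regret analysis, with other weights and other comparators, is then used to control the value estimates.

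We show that a different comparator removes these steps. It is the players' own discounted average play, which needs no sensitivity analysis and makes the payoff terms cancel exactly.

\subsection{Our Contributions}
\begin{itemize}
\item We prove one last-iterate bound for slowly varying matrix games (Proposition~\ref{prop:main}). It rests on one deterministic inequality and one exponential moment, and its proof uses no equilibrium, regularized or otherwise. For a constant game it gives Theorem~1 of~\cite{CLWZ23}, with fewer logarithms (Section~\ref{sec:matrix}).
\item Applying the same bound at every state gives the main result, Theorem~2 of~\cite{CLWZ23}, with better dependence on the number of actions and on the hitting time (Section~\ref{sec:markov}).
\end{itemize}
One exponent needs comment. The power of $\frac1{1-\gamma}$ is printed as $2+1/\varepsilon$ in Theorem~2 of~\cite{CLWZ23}, whereas its proof arrives at $3+1/\varepsilon$ (see the last display of Appendix~D there). We obtain $\max\{3,2+1/\varepsilon\}$. This improves on the proved exponent for every $\varepsilon>0$, and it equals the printed one for $\varepsilon\le1$. For $\varepsilon>1$ neither proof reaches the printed exponent. The path convergence result of~\cite{CLWZ23} concerns another algorithm and a weaker notion of convergence, and we do not treat it.

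\section{Related Work}
\subsection{Last-iterate convergence with bandit feedback}
The algorithms of~\cite{CLWZ23} combine implicit exploration~\cite{Neu15}, entropy regularization~\cite{CWC21}, and V-learning~\cite{BJY20}. They remove the coordination between players needed in~\cite{WLZL21}.

Later work obtains faster rates by changing the algorithm. In matrix games, \cite{FMKVP25} proves a $t^{-1/4}$ lower bound and matches it in $L^2$ at a known horizon, by comparison with a regularized equilibrium. The anytime high-probability rate $\widetilde\order(t^{-1/4})$ is reached in~\cite{FMKVP26}, using the log-barrier and a residual measured in changing local norms. For irreducible Markov games, \cite{Zha26} obtains $\widetilde\order(t^{-1/4})$ with log-barrier updates, two layers of value estimates, and an adaptive temperature. That analysis also dispenses with the moving equilibrium, by tracking an auxiliary policy driven by exact payoffs. These results do not cover the two algorithms studied here, for which the original proof is the only one we know.

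\subsection{Related proof techniques}
That small regret makes average play an approximate equilibrium is classical~\cite{FS99}. The nonnegativity of the sum of regrets is used in~\cite{APFS22} to turn negative terms of a regret bound into statements about the iterates. Closest to our argument, \cite{ILTW25} keeps the negative Bregman term of a bandit regret bound to compare the last iterate with an equilibrium. The reduction of~\cite{CLWZ25} also links last and average iterates, but does so by making the players play an average. Our step is to use the discounted average itself as the comparator, and only in the analysis.

The remaining tools are standard. Lemma~\ref{lem:step} is the normalizer calculation for \textsc{Exp3}~\cite{ACFS02}, and Lemma~\ref{lem:ix} is the moment argument of~\cite{Neu15}. The covering argument and the estimate of value drift between visits follow~\cite{CLWZ23}. Subtracting the noise and contracting over blocks is the usual method for asynchronous Q-learning~\cite{Tsi94,EM03}. The final passage from single states to the whole game appears in~\cite{WLZL21}. We prove each of these in the form we need.

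\section{Preliminaries}
\paragraph{Basic Notations}
Each player has $A\ge2$ actions, and $\Delta$ is the simplex over them. Put $\Omega_t=\{x\in\Delta: x_a\ge \frac1{At^2}\text{ for all }a\}$. The entropy $\phi(x)=\sum_a x_a\ln\frac1{x_a}$ is concave with values in $[0,\ln A]$, and $\KL(x,x')=\sum_a x_a\ln\frac{x_a}{x'_a}$. For vectors and matrices, $\|\cdot\|_\infty$ is the largest absolute entry. Throughout, $\delta\in(0,1)$. The notation $\order$ hides absolute constants, and $\order_\varepsilon$ hides constants depending only on $\varepsilon$.

We use Pinsker's inequality $\|x-x'\|_1^2\le2\KL(x,x')$. We also use Azuma's inequality: for martingale differences $|\zeta_i|\le1$ and constants $c_i$, we have $|\sum_i c_i\zeta_i|\le(2\ln(2/\delta)\sum_i c_i^2)^{1/2}$ with probability at least $1-\delta$.

\paragraph{Matrix Games}
For a loss matrix $Q\in[0,1]^{A\times A}$, let
\[
\val(Q)=\min_{x\in\Delta}\max_{y\in\Delta}x^\top Qy,\qquad
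\Gap(Q,x,y)=\max_b\,(Q^\top x)_b-\min_a\,(Qy)_a\le1 .
\]
Both $\val(Q)$ and $x^\top Qy$ lie between $\min_a(Qy)_a$ and $\max_b(Q^\top x)_b$, so they differ by at most the gap. Also $|\val(Q)-\val(Q')|\le\|Q-Q'\|_\infty$.

\paragraph{Markov Games}
There are $S$ states and a discount factor $\gamma\in[\frac12,1)$. At state $s$, actions $(a,b)$ give the $x$-player expected loss $G^s_{a,b}\in[0,1]$, and the next state has law $P^s_{a,b}$. For stationary policies $x=(x^s)_s$ and $y=(y^s)_s$, let $V^s_{x,y}$ be the expected discounted loss from $s$, and let $V^s_\star=\min_x\max_yV^s_{x,y}$. We rescale values to $[0,1]$. For $v\in[0,1]^S$, define the matrix
\[
Q^s(v)_{a,b}=(1-\gamma)G^s_{a,b}+\gamma\sum_{s'}P^s_{a,b}(s')\,v^{s'}\in[0,1].
\]
Then $\|Q^s(v)-Q^s(v')\|_\infty\le\gamma\|v-v'\|_\infty$. The vector $v=(1-\gamma)V_{x,y}$ satisfies the Bellman equation $v^s=(x^s)^\top Q^s(v)y^s$. By Shapley's theorem~\cite{Sha53}, $v_\star=(1-\gamma)V_\star$ satisfies $v_\star^s=\val(Q^s(v_\star))$.

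\paragraph{Uncoupled Learning with Bandit Feedback}
In round $t$ the players see $s_t$ and independently draw $a_t\sim x_t^{s_t}$ and $b_t\sim y_t^{s_t}$. They then see $s_{t+1}$ and a loss $\sigma_t\in[0,1]$ with conditional mean $G^{s_t}_{a_t,b_t}$. Neither sees the other's action. Algorithms are written for the $x$-player. The $y$-player runs the same algorithm with $1-\sigma_t$ in place of $\sigma_t$.

\section{Matrix Games}\label{sec:matrix}
With $k=\frac18$, Algorithm~\ref{alg:matrix} is Algorithm~1 of~\cite{CLWZ23}. We write $\mu_t$ for the regularization weight called $\epsilon_t$ there.

\begin{algorithm}[ht]
\caption{Matrix Game, with exponent $k$~\cite{CLWZ23}}\label{alg:matrix}
\begin{algorithmic}[1]
\STATE Let $\eta_t=t^{-5k}$, $\beta_t=t^{-3k}$, $\mu_t=t^{-k}$, and let $x_1$ be uniform.
\FOR{$t=1,2,\ldots$}
\STATE Play $a_t\sim x_t$ and observe $\sigma_t$.
\STATE $g_{t,a}\gets\frac{\one[a_t=a]\sigma_t}{x_{t,a}+\beta_t}+\mu_t\ln x_{t,a}$ for every $a$.
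\STATE $x_{t+1}\gets\argmin_{x\in\Omega_{t+1}}\{x^\top g_t+\frac1{\eta_t}\KL(x,x_t)\}$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Last-Iterate Convergence Rate]\label{thm:matrix}
Let both players run Algorithm~\ref{alg:matrix} with $k=\frac18$ in a game $G\in[0,1]^{A\times A}$. With probability at least $1-\delta$, for all $t\ge1$,
\[
\Gap(G,x_t,y_t)=\order\Big(\sqrt{A+\ln(t/\delta)}\;t^{-1/8}\Big).
\]
\end{theorem}

This implies the bound $\order(\sqrt A\ln^{3/2}(At/\delta)\,t^{-1/8})$ of~\cite{CLWZ23}. Letting the matrix change costs one extra line of proof, so we allow it now. A \emph{varying game} has a filtration $(\calF_i)$ and $\calF_i$-measurable matrices $Q_i\in[0,1]^{A\times A}$. Given $\calF_i$, the actions $a_i\sim x_i$ and $b_i\sim y_i$ are independent. The loss $\sigma_i\in[0,1]$ satisfies $\E[\sigma_i\mid\calF_i,a_i,b_i]=(Q_i)_{a_i,b_i}$, and $(a_i,b_i,\sigma_i)$ is $\calF_{i+1}$-measurable.

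\begin{proposition}\label{prop:main}
Let both players run Algorithm~\ref{alg:matrix} with $0<k\le\frac18$ in a varying game. With probability at least $1-\delta$, the following holds simultaneously for all $t\ge1$, $K\ge0$, and $Q\in[0,1]^{A\times A}$. If
\begin{equation}\label{eq:drift}
\|Q_i-Q\|_\infty\le K\,t^{-9k}\,(t+1-i)\qquad\text{for } t/2\le i\le t,
\end{equation}
then $\Gap(Q,x_{t+1},y_{t+1})=\order\big(\sqrt{A+K+\ln(t/\delta)}\;t^{-k}\big)$.
\end{proposition}

Theorem~\ref{thm:matrix} is the case $Q_i=Q=G$ and $K=0$, the first round being trivial.

\subsection{Analysis Overview}
The full proof is in Appendices~\ref{app:aux} and~\ref{app:matrix}.

\paragraph{Step 1: A Bound for Each Pair of Actions}
The regularization multiplies $\ln(1/x_{i,a})$ by $1-\eta_i\mu_i$ in round $i$. Unrolling this over rounds $t/2,\ldots,t$ produces discount weights of total mass $C\asymp t^{k}$. Let $\bar x,\bar y$ be the average strategies under these weights. Adding the two players' bounds gives, for all actions $a,b$,
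\begin{equation}\label{eq:key}
\ln\frac1{x_{t+1,a}}+\ln\frac1{y_{t+1,b}}+C\big((Q^\top\bar x)_b-(Q\bar y)_a\big)\le\phi(\bar x)+\phi(\bar y)+2\err ,
\end{equation}
where the error $\err$ is of order $t^{-2k}$.

\paragraph{Step 2: Using the Bound Twice}
Dropping the logarithms in~\eqref{eq:key} shows that $(\bar x,\bar y)$ has gap of order $t^{-k}$. Averaging~\eqref{eq:key} over $a\sim\bar x$ and $b\sim\bar y$ cancels the payoffs and leaves $\KL(\bar x,x_{t+1})+\KL(\bar y,y_{t+1})\le2\err$. So the last iterate is within order $t^{-k}$ of an approximate equilibrium.

\section{Irreducible Markov Games}\label{sec:markov}
\begin{assumption}[Irreducible Game]\label{ass:irr}
There is $L\ge1$ such that every stationary policy pair leads from any state to any other state in expected time at most $L$.
\end{assumption}

Algorithm~\ref{alg:markov} is Algorithm~2 of~\cite{CLWZ23}, with the parameters of their Theorem~2.

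\begin{algorithm}[ht]
\caption{Irreducible Markov Game, with $k=\frac1{9+\varepsilon}$~\cite{CLWZ23}}\label{alg:markov}
\begin{algorithmic}[1]
\STATE For every $s$, let $x_1^s$ be uniform and $V_1^s=\frac1{2(1-\gamma)}$. Let $\alpha_\tau=\tau^{-9k}$.
\FOR{$t=1,2,\ldots$}
\STATE Let $s=s_t$, and let $\tau$ count the visits to $s$ in rounds $1,\ldots,t$.
\STATE Play $a_t\sim x_t^s$, and observe $\sigma_t$ and $s_{t+1}$.
\STATE $g_{t,a}\gets\frac{\one[a_t=a](\sigma_t+\gamma V_t^{s_{t+1}})}{x^s_{t,a}+\tau^{-3k}}+\frac{\tau^{-k}}{1-\gamma}\ln x^s_{t,a}$ for every $a$.
\STATE $x^s_{t+1}\gets\argmin_{x\in\Omega_{\tau+1}}\{x^\top g_t+\frac{\tau^{5k}}{1-\gamma}\KL(x,x_t^s)\}$.
\STATE $V^s_{t+1}\gets(1-\alpha_\tau)V_t^s+\alpha_\tau(\sigma_t+\gamma V_t^{s_{t+1}})$. Other states keep their policies and values.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Last-Iterate Convergence Rate]\label{thm:markov}
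Let $\varepsilon>0$, $k=\frac1{9+\varepsilon}$, and $L_t=\lceil2L\rceil\lceil\log_2(2St^2/\delta)\rceil$. Suppose that Assumption~\ref{ass:irr} holds and both players run Algorithm~\ref{alg:markov}. With probability at least $1-3\delta$, for all $t\ge1$,
\begin{align}
\max_{s,x,y}\big(V^s_{x_t,y}-V^s_{x,y_t}\big)
&=\order\bigg(\frac{\sqrt A+L_t}{(1-\gamma)^3}\Big(\frac{L_t}{t}\Big)^{k}+\frac1{(1-\gamma)^2}\exp\Big(-\frac{(1-\gamma)t^{\varepsilon k}}{2L_t}\Big)\bigg)\label{eq:sharp}\\
&=\order_\varepsilon\bigg(\frac{\sqrt A\,\big(L\ln(SAt/\delta)\big)^{\max\{2,\,1/\varepsilon\}}}{(1-\gamma)^{\max\{3,\,2+1/\varepsilon\}}}\cdot t^{-\frac1{9+\varepsilon}}\bigg).\label{eq:poly}
\end{align}
\end{theorem}

\paragraph{Comparison to Previous Works}
The numerator in~\cite{CLWZ23} is
\[
AL^{2+1/\varepsilon}\ln^{4+1/\varepsilon}(SAt/\delta)\ln^{1/\varepsilon}\big(t/(1-\gamma)\big),
\]
which dominates the one in~\eqref{eq:poly}. The hidden constant depends on $\varepsilon$ there as well, since that proof carries a factor $96^{1/\varepsilon}$. The denominators were compared in Section~1.1.

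\subsection{Analysis Overview}
The full proof is in Appendix~\ref{app:markov}. Write $v_t=(1-\gamma)V_t$.

\paragraph{Step 1: Policy Convergence}
On the visits to a state $s$, the players run Algorithm~\ref{alg:matrix} in the varying game $Q^s(v_t)$. Every state is visited regularly, so all value updates are small and~\eqref{eq:drift} holds. By Proposition~\ref{prop:main}, the current strategies nearly solve the current matrix game, whether or not $v_t$ is accurate.

\paragraph{Step 2: Value Convergence}
It follows that each value update has a target whose mean is close to $\val(Q^s(v_t))$. Once the sampling noise is subtracted, the updates are damped value iteration with a small error, and they contract whenever all states have been visited. This is why no second regret bound is needed.

\paragraph{Obtaining Last-Iterate Convergence Rate}
By the two steps, the current strategies nearly solve $Q^s(v_\star)$ at every state. The Bellman equation turns this into~\eqref{eq:sharp}.

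\section{Conclusion and Future Directions}
Both last-iterate theorems of~\cite{CLWZ23} follow from inequality~\eqref{eq:key}: entropy regularization keeps the players close to their own recent average, and that average is nearly an equilibrium. It would be interesting to know whether the same comparator shortens the log-barrier analyses of~\cite{FMKVP26,Zha26}, or the path convergence analysis for general Markov games.

\appendix

\section{Auxiliary Lemmas}\label{app:aux}
Both lemmas concern the $x$-player in the setting of Proposition~\ref{prop:main}. Define
\[
\rho_i=\eta_i\mu_i=i^{-6k},\qquad
\xi_{i,a}=\frac{\one[a_i=a]\sigma_i+2\beta_i}{x_{i,a_i}+\beta_i}.
\]

\begin{lemma}[Single step]\label{lem:step}
If $\rho_i\le\frac12$, then for every action $a$,
\[
\ln\frac1{x_{i+1,a}}\le(1-\rho_i)\ln\frac1{x_{i,a}}+\eta_i\big(\xi_{i,a}-\sigma_i+\mu_i\phi(x_i)+4A\beta_i\big).
\]
\end{lemma}

\begin{proof}
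Write $j=a_i$, $x'=x_{i+1}$, and $\theta=(i+1)^{-2}$, and drop the index $i$. Put $\hat\ell_a=\one[j=a]\sigma/(x_a+\beta)$ and $p_a=x_a^{1-\rho}e^{-\eta\hat\ell_a}$. The update minimizes $\sum_ax'_a\ln(x'_a/p_a)$ over $\Omega_{i+1}$. Its KKT conditions give $x'_a=\max\{p_a/Z,\ \theta/A\}$ for some $Z>0$. Hence
\[
\ln\frac1{x'_a}\le(1-\rho)\ln\frac1{x_a}+\eta\hat\ell_a+\ln Z .
\]
Summing the coordinates of $x'$ gives $1\le\sum_ap_a/Z+\theta$. Since $\theta\le\frac14$,
\[
\ln Z\le\sum_ap_a-1+2\theta=\sum_a\big(x_a^{1-\rho}-x_a\big)-x_j^{1-\rho}\big(1-e^{-\eta\hat\ell_j}\big)+2\theta .
\]
For the sum, apply $e^z-1\le z+\frac12z^2e^z$ with $z=\rho\ln\frac1{x_a}\ge0$. As $\sqrt u\ln^2u\le4$ on $(0,1]$,
\[
\sum_a\big(x_a^{1-\rho}-x_a\big)\le\rho\phi(x)+\frac{\rho^2}2\sum_ax_a^{1-\rho}\ln^2x_a\le\rho\phi(x)+2A\rho^2 .
\]
For the next term, use $1-e^{-z}\ge\frac z{1+z}$ for $z\ge0$, and $\eta\le\beta$:
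\[
x_j^{1-\rho}\big(1-e^{-\eta\hat\ell_j}\big)\ge\frac{\eta\sigma x_j}{x_j+\beta+\eta\sigma}\ge\eta\sigma-\frac{2\eta\beta}{x_j+\beta}.
\]
Combining these bounds with $\rho^2\le\eta\beta$ and $\theta\le\eta\beta$ proves the lemma.
\end{proof}

\begin{lemma}[Implicit exploration]\label{lem:ix}
Fix an action $a$ and a finite interval $I$ of rounds on which $\beta_i\le\frac12$. Let $q_i\in[0,\beta_i/2]$ be deterministic. With probability at least $1-\delta$,
\[
\sum_{i\in I}q_i\big(\xi_{i,a}-(Q_iy_i)_a-2A\beta_i\big)\le\ln(1/\delta).
\]
\end{lemma}

\begin{proof}
Let $z_i=q_i(\one[a_i=a]\sigma_i+2\beta_i)/x_{i,a_i}$. Then $z_ix_{i,a_i}\le2q_i\le\beta_i$, so $q_i\xi_{i,a}\le\frac{z_i}{1+z_i}\le\ln(1+z_i)$. Therefore
\[
\E\big[e^{q_i\xi_{i,a}}\mid\calF_i\big]\le1+\E[z_i\mid\calF_i]=1+q_i\big((Q_iy_i)_a+2A\beta_i\big)\le e^{q_i((Q_iy_i)_a+2A\beta_i)}.
\]
The exponential of the sum thus has mean at most $1$, and Markov's inequality applies.
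\end{proof}

\section{Last-Iterate Convergence Rate of Algorithm~\ref{alg:matrix}}\label{app:matrix}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix $t$ and put $\mu=t^{-k}$. The gap is at most $1$, so we may assume $\mu<\frac12$. Sums over $i$ run from $m=\lceil t/2\rceil$ to $t$. On this range, $\mu_i,\beta_i,\eta_i,\rho_i$ lie between one and two times $\mu,\mu^3,\mu^5,\mu^6$, respectively. In particular $\beta_i,\rho_i\le\frac12$. Also $1/t\le\mu^8$, because $k\le\frac18$.

\medskip\noindent\textbf{Part I. The weights.}
Define
\[
w_i=\prod_{j=i+1}^t(1-\rho_j),\qquad c_i=\eta_iw_i,\qquad C=\sum_ic_i,\qquad(\bar x,\bar y)=\frac1C\sum_ic_i(x_i,y_i).
\]
We have $w_{m-1}\le e^{-\mu^6t/2}\le2/(\mu^6t)\le2\mu^2\le\frac12$. Since $c_i\mu_i=w_i-w_{i-1}$, it follows that $\sum_ic_i\mu_i=1-w_{m-1}\in[\frac12,1]$. Together with $c_i\le2\mu^5(1-\mu^6)^{t-i}$, this gives
\begin{equation}\label{eq:weights}
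\frac1{4\mu}\le C\le\frac1\mu,\qquad
\sum_ic_i(t+1-i)\le2\mu^5\sum_{n\ge0}(n+1)(1-\mu^6)^n=2\mu^{-7}.
\end{equation}

\medskip\noindent\textbf{Part II. The key inequality.}
Apply Lemma~\ref{lem:ix} with $q_i=c_i/(4\mu^2)\le\beta_i/2$ and failure probability $\delta/(2At^2)$. With probability at least $1-\delta$, its conclusion holds for both players, all actions, and all $t$ under consideration. This event does not depend on $Q$ or $K$. On it, unrolling Lemma~\ref{lem:step} from $x_m\in\Omega_m$ gives
\[
\ln\frac1{x_{t+1,a}}\le2\mu^2\ln(At^2)+4\mu^2\ln\frac{2At^2}\delta+\sum_ic_i\big((Q_iy_i)_a-\sigma_i+\mu_i\phi(x_i)+6A\beta_i\big).
\]
Note that $\mu_i-\mu=\mu_i(1-(i/t)^k)\le\mu_i(t-i)/t\le2\mu^9(t-i)$. By~\eqref{eq:drift}, \eqref{eq:weights}, and the concavity of $\phi$,
\begin{align*}
\textstyle\sum_ic_i(Q_iy_i)_a&\textstyle\le C(Q\bar y)_a+K\mu^9\sum_ic_i(t+1-i)\le C(Q\bar y)_a+2K\mu^2,\\
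\textstyle\sum_ic_i\mu_i\phi(x_i)&\textstyle\le\mu C\phi(\bar x)+2\mu^9\ln A\sum_ic_i(t-i)\le\phi(\bar x)+4\mu^2\ln A,\\
\textstyle\sum_i6Ac_i\beta_i&\le12A\mu^3C\le12A\mu^2 .
\end{align*}
So, for some $\err=\order(\mu^2(A+K+\ln(t/\delta)))$ and all actions $a,b$,
\begin{align*}
\ln\frac1{x_{t+1,a}}&\le C(Q\bar y)_a-\sum_ic_i\sigma_i+\phi(\bar x)+\err,\\
\ln\frac1{y_{t+1,b}}&\le C\big(1-(Q^\top\bar x)_b\big)-\sum_ic_i(1-\sigma_i)+\phi(\bar y)+\err,
\end{align*}
the second line being the same bound for the $y$-player. When we add them, the observed losses cancel and we obtain~\eqref{eq:key}.

\medskip\noindent\textbf{Part III. The duality gap.}
Drop the two nonnegative logarithms in~\eqref{eq:key} and maximize over $a,b$. As $C\ge\frac1{4\mu}$,
\[
\Gap(Q,\bar x,\bar y)\le8\mu(\ln A+\err).
\]
Next, multiply~\eqref{eq:key} by $\bar x_a\bar y_b$ and sum over $a,b$. Both payoff terms become $\bar x^\top Q\bar y$ and cancel. Since $\sum_a\bar x_a\ln\frac1{x_{t+1,a}}-\phi(\bar x)=\KL(\bar x,x_{t+1})$, we get
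\[
\KL(\bar x,x_{t+1})+\KL(\bar y,y_{t+1})\le2\err .
\]
By Pinsker's inequality,
\[
\Gap(Q,x_{t+1},y_{t+1})\le\Gap(Q,\bar x,\bar y)+\|\bar x-x_{t+1}\|_1+\|\bar y-y_{t+1}\|_1\le8\mu(\ln A+\err)+4\sqrt\err .
\]
If $\err\le1$, the right side is $\order(\mu\sqrt A+\sqrt\err)$. If $\err>1$, the gap is at most $1<\sqrt\err$. In both cases the claim follows.
\end{proof}

\section{Last-Iterate Convergence Rate of Algorithm~\ref{alg:markov}}\label{app:markov}
This appendix proves Theorem~\ref{thm:markov}.

\subsection{Visiting Every State}
\begin{lemma}\label{lem:cover}
Under Assumption~\ref{ass:irr}, almost surely every state is visited infinitely often. With probability at least $1-\delta$, for every $u\ge1$ all states appear among $s_u,\ldots,s_{u+L_u-1}$.
\end{lemma}

\begin{proof}
Fix a target state. Among the deterministic stationary policy pairs, choose one whose expected hitting times $h(s)\le L$ have the largest sum, where $h=0$ at the target. Then $h(s)\ge1+\sum_{s'}P^s_{a,b}(s')h(s')$ for all $a,b$ and every non-target $s$. Indeed, if this failed, switching to $(a,b)$ at $s$ would give a transition matrix $P'$ on the non-target states whose hitting times satisfy $h'-h=\sum_{n\ge0}(P')^n(\one+P'h-h)\ge0$, strictly at $s$. This contradicts the choice of $h$.

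Hence, under any play, $h(s_t)+t$ is a supermartingale until the target is hit. So the expected hitting time from any history is at most $L$. By Markov's inequality, each block of $\lceil2L\rceil$ rounds misses the target with conditional probability at most $\frac12$, which gives the first claim. The $L_u$ rounds starting at $u$ miss it with probability at most $\delta/(2Su^2)$. A union bound over targets and $u$ gives the second claim.
\end{proof}

\subsection{Part I. Reduction to Varying Matrix Games}
Put $v_t=(1-\gamma)V_t$ and $r_t=(1-\gamma)\sigma_t+\gamma v_t^{s_{t+1}}$. The value update reads $v^{s_t}_{t+1}=(1-\alpha_\tau)v^{s_t}_t+\alpha_\tau r_t$, starting from $\frac12$. By induction, $v_t^s$ and $r_t$ lie in $[0,1]$, and the corresponding quantities of the $y$-player are $1-v_t^s$ and $1-r_t$.

Fix a state $s$, and let $t_1<t_2<\cdots$ be the stopping times at which it is visited. Let $\calF_i$ be the history just before the actions of round $t_i$. Multiplying the objective in Algorithm~\ref{alg:markov} by $1-\gamma$ shows that, on these rounds, the players run exactly Algorithm~\ref{alg:matrix} in the varying game $Q_i=Q^s(v_{t_i})$, with losses $r_{t_i}$. We apply Proposition~\ref{prop:main} at each state with failure probability $\delta/S$.

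The sampling noise $\zeta_t=r_t-(x_t^{s_t})^\top Q^{s_t}(v_t)y_t^{s_t}$ is a martingale difference with $|\zeta_t|\le1$. Let $N_1=0$, and update $N_t\in[-1,1]^S$ by the same rule as $v_t$, with $\zeta_t$ in place of $r_t$. After $\tau\ge1$ visits to $s$,
\[
N_t^s=\sum_{i=1}^\tau\alpha^i_\tau\zeta_{t_i},\qquad\text{where }\alpha^i_\tau=\alpha_i\prod_{j=i+1}^\tau(1-\alpha_j).
\]
These weights sum to $1$. They increase with $i$, because $\alpha^i_\tau/\alpha^{i+1}_\tau=((i+1)^{9k}-1)/i^{9k}\le1$ when $9k<1$. Thus $\sum_i(\alpha^i_\tau)^2\le\alpha_\tau$. By Azuma's inequality and a union bound, with probability at least $1-\delta$, for all $s$ and $\tau$,
\begin{equation}\label{eq:noise}
|N_t^s|\le\sqrt{2\tau^{-9k}\ln(4S\tau^2/\delta)} .
\end{equation}
Lemma~\ref{lem:cover}, the $S$ applications of Proposition~\ref{prop:main}, and~\eqref{eq:noise} hold together with probability at least $1-3\delta$. The rest of the proof is deterministic on this event.

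\subsection{Part II. Policy Convergence}
Fix a round $T$ and put $L'=L_T$. Any $L'$ consecutive rounds starting no later than $T$ visit every state. So for $t\le T$, the number $n_t^s$ of visits to $s$ before round $t$ satisfies $t/L'\le n^s_t+1\le T$. In particular, the value step size in round $t\le T$ lies in $[T^{-9k},(L'/t)^{9k}]$.

Take $t\le T$ and a state $s$ with $\tau=n_t^s\ge1$. Then $\tau\ge t/(2L')$, and $(x_t^s,y_t^s)$ is iterate $\tau+1$ of the varying game at $s$. Let $\tau/2\le i\le\tau$. There are at most $L'(\tau+1-i)$ rounds in $[t_i,t)$. As $t_i\ge\tau/2$, each of them moves $v$ by at most $(2L'/\tau)^{9k}\le2L'\tau^{-9k}$. Therefore
\[
\|Q^s(v_{t_i})-Q^s(v_t)\|_\infty\le2L'^2\,\tau^{-9k}(\tau+1-i).
\]
This is~\eqref{eq:drift} at local time $\tau$, with $Q=Q^s(v_t)$ and $K=2L'^2$. Note that $\ln(4S\tau^2/\delta)=\order(L')$. By Proposition~\ref{prop:main} and~\eqref{eq:noise}, both $\Gap(Q^s(v_t),x^s_t,y^s_t)$ and $|N_t^s|$ are $\order((\sqrt A+L')(L'/t)^k)$. If $n_t^s=0$, then $t\le L'$ and this bound is trivial. Hence there is $\kappa=\order((\sqrt A+L')(L'/T)^k)$ such that
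\begin{equation}\label{eq:local}
\Gap(Q^s(v_t),x^s_t,y^s_t)\le\kappa\quad\text{and}\quad|N_t^s|\le\kappa\qquad\text{for all $s$ and all }T/2\le t\le T.
\end{equation}

\subsection{Part III. Value Convergence}
Let $U_t=v_t-v_\star-N_t$, so $\|U_t\|_\infty\le2$. Consider a round $t\in[T/2,T]$, with state $s=s_t$ and step size $\alpha$. Only coordinate $s$ changes, and
\[
U^s_{t+1}=(1-\alpha)U^s_t+\alpha\big((x_t^s)^\top Q^s(v_t)y_t^s-v_\star^s\big).
\]
By~\eqref{eq:local} and Shapley's equation,
\[
\big|(x_t^s)^\top Q^s(v_t)y_t^s-v_\star^s\big|\le\kappa+\big|\val(Q^s(v_t))-\val(Q^s(v_\star))\big|\le2\kappa+\gamma\|U_t\|_\infty .
\]
Put $R=2\kappa/(1-\gamma)$ and recall that $\alpha\ge T^{-9k}$. For any $M\ge0$, we conclude that
\[
\|U_t\|_\infty\le R+M\quad\Longrightarrow\quad|U^s_{t+1}|\le R+\big(1-(1-\gamma)T^{-9k}\big)M .
\]
So a bound $\|U_t\|_\infty\le R+M$ persists once it holds. After $L'$ further rounds every coordinate has been updated, and the bound holds with $M$ multiplied by $1-(1-\gamma)T^{-9k}$. Rounds $\lceil T/2\rceil,\ldots,T-1$ contain at least $T/(2L')-1$ disjoint blocks of $L'$ rounds. Starting from $M=2$ and using $1-9k=\varepsilon k$, we obtain
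\begin{equation}\label{eq:value}
\|v_T-v_\star\|_\infty\le\kappa+\|U_T\|_\infty\le\frac{3\kappa}{1-\gamma}+2e\exp\Big(-\frac{(1-\gamma)T^{\varepsilon k}}{2L'}\Big).
\end{equation}

\subsection{Part IV. Combining}
Let $d=\kappa+2\|v_T-v_\star\|_\infty$. By~\eqref{eq:local}, $\Gap(Q^s(v_\star),x_T^s,y_T^s)\le d$ for every $s$. The game $Q^s(v_\star)$ has value $v^s_\star$, so $(x_T^s)^\top Q^s(v_\star)y^s\le v_\star^s+d$ for every stationary policy $y$. The Bellman equation for $v=(1-\gamma)V_{x_T,y}$ now gives
\[
v^s-v_\star^s=(x_T^s)^\top Q^s(v)y^s-v_\star^s\le d+\gamma\max_{s'}\big(v^{s'}-v_\star^{s'}\big).
\]
Maximizing over $s$ yields $V^s_{x_T,y}\le V^s_\star+d/(1-\gamma)^2$ for all $s$ and $y$. Symmetrically, $V^s_{x,y_T}\ge V_\star^s-d/(1-\gamma)^2$ for all $s$ and $x$. The duality gap is thus at most $2d/(1-\gamma)^2$, and~\eqref{eq:value} gives~\eqref{eq:sharp} at the arbitrary round $T$.

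Finally, $e^{-z}\le(\varepsilon z)^{-1/\varepsilon}$ for $z>0$, so the exponential in~\eqref{eq:sharp} is at most $\big(\frac{2L_t}{\varepsilon(1-\gamma)}\big)^{1/\varepsilon}t^{-k}$. Moreover, $(\sqrt A+L_t)L_t^k\le2\sqrt A\,L_t^2$ and $L_t=\order(L\ln(SAt/\delta))$. This gives~\eqref{eq:poly} and completes the proof of Theorem~\ref{thm:markov}.\qed

\end{document}
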